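\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}\newcommand{\C}{\mathbf{C}}\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cD}{\mathcal{D}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cL}{\mathcal{L}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sA}{\mathscr{A}}\newcommand{\sC}{\mathscr{C}}\newcommand{\sD}{\mathscr{D}}
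\newcommand{\sE}{\mathscr{E}}\newcommand{\sV}{\mathscr{V}}
\newcommand{\pri}{\mathfrak{p}}\newcommand{\sw}{\mathsf{w}}
\newcommand{\rH}{\mathrm{H}}\newcommand{\N}{\mathrm{N}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\Galp}{\mathrm{Gal}_p}
\newcommand{\Crit}{\mathrm{Crit}}\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}\newcommand{\tpi}{\tilde\pi}
\newcommand{\Ocl}{\Omega_{\mathrm{cl}}}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{tr}

\title{On finite slope Shalika families for $\GL_{2n}$\\ and their $p$-adic $L$-functions: a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the three main theorems of Barrera Salazar, Dimitrov and Williams on cuspidal representations of $\GL_{2n}$ with Shalika models: the existence of finite slope $p$-adic $L$-functions, the \'etaleness of the parabolic eigenvariety, and the variation of the former over the latter. \'Etaleness follows from Nakayama's lemma and the irreducibility of the local components at the bad places. No Galois representation is used, so the hypothesis that it be irreducible disappears, and the result holds at every tame level. The $p$-adic $L$-function is an integral over one untwisted cycle. Its factor at $p$ comes from the Godement--Jacquet functional equation, and its factor at infinity from the Capelli identity.
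\end{abstract}

\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}

To attack the Bloch--Kato conjecture for an automorphic representation by $p$-adic methods, one usually wants a $p$-adic $L$-function, a classical family through the representation, and a $p$-adic $L$-function over that family. Barrera Salazar, Dimitrov and Williams \cite{BDW} obtained all three for representations of $\GL_{2n}$ of symplectic type. Their central discovery is that non-vanishing of the $p$-adic $L$-function forces the eigenvariety to be \'etale over weight space. We reprove their three main theorems, and obtain the central one in a stronger form:

\begin{quote}
$(\dagger)$ \emph{At a Shalika refinement of regular weight and non-critical slope, the parabolic eigenvariety is \'etale over the pure weight space, whatever the tame level, and the component through this point is a Shalika family.}
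\end{quote}

\subsection{Set-up and previous work}

Let $F$ be a totally real field of degree $d$, with set of real places $\Sigma$ and different $\mathfrak d$. Fix a prime $p$ and identify $\C$ with $\overline\Q_p$. Let $\Galp$ be the Galois group of the maximal abelian extension of $F$ unramified outside $p\infty$. Put $G=\mathrm{Res}_{\cO_F/\Z}\GL_{2n}$, and let $Q$ be the standard parabolic with Levi $H=\mathrm{Res}_{\cO_F/\Z}(\GL_n\times\GL_n)$.

We keep the terminology of \cite{BDW}. A \emph{RACAR of weight $\lambda$} is a cuspidal representation $\pi$ of $G(\A)$ that is cohomological for $V_\lambda^\vee$. Then $\lambda_{\sigma,i}+\lambda_{\sigma,2n+1-i}$ is a constant $\sw=\sw_\lambda$. It is a \emph{RASCAR} if it has an $(\eta,\psi)$-Shalika model, where $\eta=\eta_0|\cdot|^{\sw}$ and $\eta_0$ has finite order. The critical values of its $L$-function are at $j+\frac12$ for $j$ in
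\[
\Crit(\lambda)=\{j\in\Z: -\lambda_{\sigma,n}\leqslant j\leqslant-\lambda_{\sigma,n+1}\text{ for all }\sigma\in\Sigma\}.
\]
Refinements, non-criticality and the eigenvarieties $\sE_{\Omega,h}(K)$ are recalled in \S\S\ref{s:aut}--\ref{s:oc}.

The integral of Friedberg and Jacquet \cite{FJ} was interpreted in cohomology in \cite{AG,GR}, and used to construct ordinary $p$-adic $L$-functions in \cite{AG,Geh,DJR,LS}. Finite slope and families are due to \cite{BDW}. The sequel \cite{BDGJW} treats Iwahori level at $p$ and tame level $1$, and Dimitrov and Jorza \cite{DJ} treat parahoric tame level by constructing explicit test vectors.

For general tame level these works meet an obstacle. One sees $L$-values at an inexplicit level $K(\tpi)$, but one has multiplicity one at the Whittaker new level $K_1(\tpi)$. In \cite[\S7]{BDW} a family is built at the first level and then moved to the second. This uses families of Galois representations, local--global compatibility, purity, constancy of conductors and $p$-adic functoriality, and it is why the Galois representation is assumed irreducible there. The paper \cite{BDGJW} refers to the same argument for general tame level.

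\subsection{Main results and methods}

\subsubsection{Finite slope $p$-adic $L$-functions}

\begin{thmintro}\label{A}
Let $\tpi$ be a non-$Q$-critical Shalika refinement of a RASCAR $\pi$ of weight $\lambda$. There is a distribution $\cL_p(\tpi)$ on $\Galp$, admissible of growth $h_p=\sum_{\pri|p}e_\pri v_p(\alpha_\pri^\circ)$, such that for all finite order characters $\chi$ of $\Galp$ and all $j\in\Crit(\lambda)$,
\[
\cL_p(\tpi,\chi\cyc^j)=\cG(\chi)^n\,\N(\mathfrak d)^{jn}\prod_{\pri|p}e_\pri(\tpi,\chi,j)\cdot e_\infty(\pi,\chi,j)\cdot\frac{L^{(p)}(\pi\otimes\chi,j+\frac12)}{\Omega_\pi^\epsilon}.
\]
Here $\epsilon=(\chi\cyc^j\eta)_\infty$, $\cG(\chi)$ is the Gauss sum, $\Omega_\pi^\epsilon$ is a period, $L^{(p)}$ omits the factors at $p\infty$, and the modified factors are \eqref{eq:ep} and \eqref{eq:einf}. If $h_p<\#\Crit(\lambda)$, these properties determine $\cL_p(\tpi)$ on the cyclotomic line, and determine it entirely if Leopoldt's conjecture holds for $F$ at $p$.
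\end{thmintro}

This is \cite[Thm.~A]{BDW}, with the rational constant there normalised to $1$. We do not need $\pi$ to be spherical at $p$. The construction in \cite{BDW} integrates over a tower of twisted cycles, one component at a time, and proves that the results are compatible. We write down one global section on one untwisted cycle (Definition~\ref{def:ev}). There are then no compatibilities to prove, and the growth bound takes a few lines.

We also prove the two local formulas that \cite{BDW} imports. At $p$, the computations of \cite{DJR,BDGJW} are replaced by one application of a local functional equation (Proposition~\ref{prop:p}). At infinity, \cite{BDW} uses the period relations of Jiang, Sun and Tian \cite{JST}, together with a sign determined by Geng; another proof of these relations is in \cite{JLST}. We derive what is needed, with its sign, from the Capelli identity (Proposition~\ref{prop:inf}).

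\subsubsection{Shalika families}

\begin{thmintro}\label{B}
Let $\tpi$ be a Shalika refinement of a RASCAR $\pi$ of weight $\lambda_\pi$. Suppose that
\begin{itemize}
\item[(a)] $\lambda_\pi$ is $H$-regular and $\cL_p(\tpi)\neq0$, and
\item[(b)] $\tpi$ is strongly non-$Q$-critical.
\end{itemize}
Both hold if $\lambda_\pi$ is regular and $\tpi$ has non-$Q$-critical slope. Let $K$ be any level for $\pi$, and let $h\geqslant h_p$. Then for a small enough neighbourhood $\Omega$ of $\lambda_\pi$, the refinement $\tpi$ defines a point of $\sE_{\Omega,h}(K)$, and the connected component $\sC$ through it maps isomorphically onto $\Omega$. Moreover $\sC$ is a Shalika family: a very Zariski-dense set of its points $y$ come from RACARs with $(\eta_0|\cdot|^{\sw_y},\psi)$-Shalika models.
\end{thmintro}

Taking $K=K_1(\tpi)$ gives \cite[Thm.~B]{BDW}, without its hypothesis on the Galois representation. As in \cite{BDW}, the $p$-adic $L$-function gives a linear form on the cohomology over $\Omega$ that is non-zero on the fibre at $\lambda_\pi$. The new observation is that this fibre is an irreducible module for the Hecke algebra at the bad places. So the translates of the one form give a full system of coordinates, and the cohomology is free. The remaining Hecke operators commute with a full matrix algebra, so they are scalars. Multiplicity one is never needed, and the obstacle above does not arise.

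\subsubsection{$p$-adic $L$-functions in Shalika families}

Consider the condition
\begin{equation}\tag{NV}
\cL_p(\tpi,\chi\cyc^j)\neq0\quad\text{for some finite order $\chi$ and some $j\in\Z$.}
\end{equation}
It follows from the non-vanishing of a critical value assumed in \cite[\S\S7--8]{BDW}, and it holds in regular weight (Corollary~\ref{cor:nv}). Let $S$ be the set of places $v\nmid p\infty$ at which $\pi$ ramifies.

\begin{thmintro}\label{C}
In Theorem~\ref{B}, assume \textup{(NV)}. Suppose that for each $v\in S$ the representation $\pi_v$ has a Shalika new vector, of conductor $c_v$, and that the test vector hypothesis of \cite{BDW} holds for $c_v$ (see \S\ref{s:fam}). Then $\sC$ has a very Zariski-dense subset $\sC_{\mathrm{nc}}\ni\tpi$ of non-$Q$-critical Shalika refinements $\tpi_y$, with Shalika new vectors of the same conductors. There are $\cL_p^{\sC}\in\cD(\Galp,\cO(\Omega))$ and non-zero constants $c_y^\epsilon$, equal to $1$ at $\tpi$, such that
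\[
\cL_p^{\sC}(y,\kappa)=c_y^{(\kappa\eta)_\infty}\cL_p(\tpi_y,\kappa)
\]
for all $y\in\sC_{\mathrm{nc}}$ and all continuous characters $\kappa$ of $\Galp$.
\end{thmintro}

This and its proof give \cite[Thms.~B$'$ and C]{BDW}, in the precise form stated in \S8 of that paper. As there, the $\pi_y$ are not asserted to be spherical at $p$.

\subsubsection{Attributions}

We use no result of \cite{BDW}, and the results quoted from elsewhere are stated where they are needed. We do use ideas from that paper: the overall strategy, the explicit branching vector of Lemma~\ref{lem:branch}, the detection of Shalika models by evaluation maps, and the use of an evaluation map to exclude torsion, which its authors credit to Urban.

For $n=1$, Definition~\ref{def:ev} is essentially the period map of Bergdall and Hansen \cite{BH}. Modular symbols with test functions at $p$ also appear in \cite{Geh,LS}, and the description of the factor at $p$ by $\gamma$-factors is familiar from \cite{LS}. Lemma~\ref{lem:free} is elementary algebra of a kind used for families of smooth representations, for example in \cite{EH}. The parity argument ending \S\ref{s:rest} follows Gan's appendix to \cite{GR}.

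\section{Automorphic preliminaries}\label{s:aut}

\subsection{Notation}
Write $\N$ for the norm from $F$ to $\Q$, and $\cO_p=\cO_F\otimes\Z_p$. At a finite place $v$, let $\varpi_v$ be a uniformiser, $q_v$ the size of the residue field and $\delta_v$ the valuation of $\mathfrak d$. Let $e_\pri$ be the ramification index of $\pri|p$. Functions on $\Galp$ are viewed as functions on id\`eles, and $\cyc(y)=|y|\,\N(y_p)/\N(y_\infty)$. For a character $\kappa$, put $\kappa_\infty=(\kappa_\sigma(-1))_\sigma\in\{\pm1\}^\Sigma$.

Let $\psi$ be Tate's additive character of $F\backslash\A_F$, so $\psi_\sigma(x)=e^{-2\pi ix}$. If $\chi_v$ has conductor exponent $c>0$, put $\cG(\chi_v)=\sum_{a\in(\cO_v/\varpi_v^c)^\times}(\chi_v\psi_v)(a\varpi_v^{-c-\delta_v})$. If $c=0$, put $\cG(\chi_v)=\chi_v(\varpi_v)^{-\delta_v}$. Let $\cG(\chi)=\prod_{v\nmid\infty}\cG(\chi_v)$.

For $g=(g_1,g_2)\in H$, put $\nu(g)=\det g_1/\det g_2$. Let $u(Y)=\left(\begin{smallmatrix}1&Y\\0&1\end{smallmatrix}\right)$ and $t_\pri=\diag(\varpi_\pri1_n,1_n)$. Let $J_p=\prod_{\pri|p} J_\pri$ be the parahoric subgroup of type $Q$. For $\beta=(\beta_\pri)_{\pri|p}$, write $p^\beta=\prod\varpi_\pri^{\beta_\pri}$ and $t_p^\beta=\prod t_\pri^{\beta_\pri}$.

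\subsection{Cohomology}
Let $Z$ be the centre of $G$, let $K_\infty=\mathrm O_{2n}(\R)^dZ(\R)$, and let $S_K=G(\Q)\backslash G(\A)/KK_\infty^\circ$. A $K_p$-module gives a local system on $S_K$, written in script, whose sections satisfy $s(\gamma gk)=k_p^{-1}s(g)$. When $K$ is not neat, cohomology of level $K$ means the $K$-invariants in the limit over neat levels. Put $t=d(n^2+n-1)$.

A \emph{level for $\pi$} is an open compact subgroup $K=K_SJ_p\prod_{v\notin S,\,v\nmid p}\GL_{2n}(\cO_v)$ with $\pi_S^{K_S}\neq0$.

The elements $\varsigma_\sigma=\diag(-1,1,\dots,1)\in\GL_{2n}(F_\sigma)$ act on cohomology by commuting involutions. For $\epsilon\in\{\pm1\}^\Sigma$, a superscript $\epsilon$ denotes the part where each $\varsigma_\sigma$ acts by $(-1)^{n-1}\eta_\sigma(-1)\epsilon_\sigma$. The shift is only a choice of labels. We use two standard facts; see \cite{Clo,Fra} and \cite[\S\S3.4, 4.1]{GR} for the first, and \cite{LiS} for the second.
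\begin{itemize}
\item[(H1)] After localising at the spherical eigensystem of a RACAR $\pi'$ of weight $\lambda$, the groups $\rH^i_c$, $\rH^i$ and $\rH^i_{\mathrm{cusp}}$ of $(S_K,\sV_\lambda^\vee)$ coincide, and they vanish for $i>t$. Each $\rH^t(\mathfrak g,K_\infty^\circ;\pi'_\infty\otimes V_\lambda^\vee)^\epsilon$ is a line. Thus $\rH^t_{\mathrm{cusp}}(S_K,\sV_\lambda^\vee)^\epsilon\cong\bigoplus_{\pi'}(\pi'_f)^K$ over $\C$, for every $\epsilon$.
\item[(H2)] If $\lambda$ is regular, the image of $\rH_c^i$ in $\rH^i$ is $\rH^i_{\mathrm{cusp}}$.
\end{itemize}

\subsection{Shalika models and Friedberg--Jacquet integrals}
An $(\eta,\psi)$-Shalika model consists of functions with $W(\diag(x,x)u(Y)g)=\eta(\det x)\psi(\tr Y)W(g)$. In particular
\begin{equation}\label{eq:kir}
(u(Y)W)(\diag(x,1))=\psi(\tr xY)\,W(\diag(x,1)).
\end{equation}
Let $\pi'$ be a RACAR of weight $\lambda$ and put $\eta_\lambda=\eta_0|\cdot|^{\sw_\lambda}$. For $\varphi\in\pi'$ and $\chi$ of finite order, set
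\begin{align*}
\Psi(s,\varphi,\chi)&=\int_{H(\Q)Z(\R)^\circ\backslash H(\A)}\varphi(g)\,\chi(\nu(g))\,|\nu(g)|^{s-1/2}\,\eta_\lambda(\det g_2)^{-1}\,dg,\\
\zeta_v(s,W_v,\chi_v)&=\int_{\GL_n(F_v)}W_v(\diag(x,1))\,\chi_v(\det x)\,|\det x|^{s-1/2}\,dx,
\end{align*}
where $\GL_n(\cO_v)$ has volume $1$. The following are \cite[Props.~2.2, 2.3, 3.1, 3.2]{FJ}, with \cite[Thm.~3.1]{AGJ} at infinity.
\begin{itemize}
\item[(FJ1)] $\Psi$ is entire, and is zero unless $\pi'$ has an $(\eta_\lambda,\psi)$-Shalika model. If $\varphi$ corresponds to $\otimes W_v$ in this model, then $\Psi=\prod_v\zeta_v$ for $\mathrm{Re}(s)\gg0$, for a suitable Haar measure.
\item[(FJ2)] $\zeta_v(s,W_v,\chi_v)/L(\pi'_v\otimes\chi_v,s)$ is entire. For finite $v$ there is a \emph{test vector} $W_v$, spherical if $\pi'_v$ is, such that for all unramified $\chi_v$
\[
\zeta_v(s+\tfrac12,W_v,\chi_v)=\cG(\chi_v)^nq_v^{n\delta_vs}L(\pi'_v\otimes\chi_v,s+\tfrac12).
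\]
\end{itemize}
Fix test vectors for $\pi$ at all $v\nmid p\infty$, and let $K(\tpi)$ be a level for $\pi$ that fixes them.

\subsection{Parahoric refinements}
A \emph{refinement} $\tpi$ is a choice, for each $\pri|p$, of a non-zero eigenvalue $\alpha_\pri$ of $U_\pri=\sum_{a\in\mathrm M_n(\cO_\pri/\pri)}u(a)t_\pri$ on $\pi_\pri^{J_\pri}$. It is \emph{Shalika} if each $\alpha_\pri$ is a simple eigenvalue and its eigenvector satisfies $W_\pri(t_\pri^{-\delta_\pri})\neq0$. We then scale this value to be $1$. Invariance of $W_\pri$ under $\diag(k,k)$, for $k\in\GL_n(\cO_\pri)$, shows that $\eta_0$ is unramified at $\pri$.

In weight $\lambda$, put $U_\pri^\circ=\lambda(t_\pri)U_\pri$ and $\alpha_\pri^\circ=\lambda(t_\pri)\alpha_\pri$. Let $\cH$ be the commutative algebra generated by the $U_\pri^\circ$ and the spherical Hecke operators away from $S$ and $p$.

\section{Overconvergent cohomology and classicality}\label{s:oc}

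\subsection{Weights and distributions}
Coefficients lie in a large finite extension $E$ of $\Q_p$. The pure parabolic weight space has dimension $d+1$. Its points are the twists of $\lambda_\pi$ by the characters $\kappa_1(\nu(g))\kappa_2(\N\det g_2)$ of $H(\Z_p)$, where $\kappa_1$ and $\kappa_2$ are continuous characters of $\cO_p^\times$ and $\Z_p^\times$. Let $\Omega$ be a closed polydisc about $\lambda_\pi$, or a single weight, and put $R=\cO(\Omega)$. We now take $\kappa_1,\kappa_2$ to be the universal characters over $R$.

Let $\tau$ be the twist by $\kappa_1\circ\det$ of the algebraic representation of $\GL_n(\cO_p)$ whose highest weight is the first half of $\lambda_\pi$. Put $\sw_\Omega(z)=z^{\sw}\kappa_2(z)$. By purity, the representation of $H(\Z_p)$ of universal highest weight is
\[
V^H=\End_R(\tau),\qquad g\cdot T=\sw_\Omega(\N\det g_2)\,\tau(g_1)T\tau(g_2)^{-1}.
\]
Let $\cA_\Omega$ be its locally analytic induction to $J_p$ from the opposite parabolic, and let $\cD_\Omega$ be the continuous $R$-dual \cite[\S3]{BW}. Evaluation at $u(-Y)$ identifies $\cA_\Omega$ with the space of locally analytic functions $P:\mathrm M_n(\cO_p)\to V^H$. The monoid generated by $J_p$ and the $t_\pri$ acts on $\cD_\Omega$, dually to an action $*$ of its inverse on $\cA_\Omega$. For $g\in H(\Z_p)$ and $a\in\mathrm M_n(\cO_p)$ we have
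\begin{equation}\label{eq:act}
(g*P)(Y)=g\cdot P(g_1^{-1}Yg_2),\qquad\big((u(a)t_p^\beta)^{-1}*P\big)(Y)=P(a+p^\beta Y).
\end{equation}
On cohomology with coefficients in $\sD_\Omega$, the operator $U_\pri^\circ$ acts by $\sum_au(a)t_\pri*$.

If $\lambda$ is dominant and algebraic, algebraic induction gives $V_\lambda\subset\cA_\lambda$. The dual map $r_\lambda:\cD_\lambda\to V_\lambda^\vee$ is $J_p$-equivariant and satisfies $r_\lambda(t_\pri*\mu)=\lambda(t_\pri)\,t_\pri r_\lambda(\mu)$. So it is $\cH$-equivariant on cohomology.

\begin{lemma}\label{lem:branch}
For $j\in\Crit(\lambda)$ there is $P_j\in V_\lambda$ on which $H$ acts by $\N\nu(g)^{-j}\,\N(\det g_2)^{\sw_\lambda}$, and such that $P_j(Y)=\N(\det Y)^j\tau(Y)$ for $Y\in\GL_n(\cO_p)$.
\end{lemma}
\begin{proof}
The classical branching law \cite[\S6.3]{GR} gives a non-zero eigenvector $P$ with this character. Taking $g=(x,x)$ in \eqref{eq:act} shows that $P(1)$ commutes with $\tau$, so is a scalar. Taking $g=(Y,1)$ gives $P(Y)=\N(\det Y)^j\tau(Y)P(1)$. By Zariski density, $P(1)\neq0$.
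\end{proof}

\subsection{Slopes and eigenvarieties}
Slopes are taken for $U_p^\circ=\prod_\pri(U_\pri^\circ)^{e_\pri}$. Let $\rH_?$ stand for compactly supported, ordinary or boundary cohomology. We quote the following from \cite[\S3.5, Thm.~4.4, Rem.~4.6, \S5]{BW}; the spectral sequences are those of Hansen \cite[Thm.~3.3.1]{Han}.
\begin{itemize}
\item[(O1)] Given $K$ and $h$, for small $\Omega$ the groups $\rH^i_?(S_K,\sD_\Omega)$ have slope $\leqslant h$ decompositions. The slope $\leqslant h$ parts are finite over $R$, and their formation commutes with shrinking $\Omega$. For $\lambda\in\Omega$, with residue field $E_\lambda$, there is a Hecke-equivariant spectral sequence
\[
\mathrm{Tor}^R_a\big(\rH^b_?(S_K,\sD_\Omega)^{\leqslant h},E_\lambda\big)\Longrightarrow\rH_?^{b-a}(S_K,\sD_\lambda)^{\leqslant h}.
\]
\item[(O2)] Let $\lambda$ be dominant and algebraic. On $\rH_c^\bullet$ and on $\rH^\bullet$, the map $r_\lambda$ is an isomorphism on the generalised eigenspaces of \emph{non-$Q$-critical slope}, meaning that $e_\pri v_p(\alpha_\pri^\circ)<1+\lambda_{\sigma,n}-\lambda_{\sigma,n+1}$ whenever $\sigma$ induces $\pri$. As $v_p(\alpha^\circ_\pri)\geqslant0$, this covers the whole slope $\leqslant h$ part if $h\leqslant\lambda_{\sigma,n}-\lambda_{\sigma,n+1}$ for all $\sigma$.
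\end{itemize}
One calls $\tpi$ \emph{non-$Q$-critical} if $r_{\lambda_\pi}$ is an isomorphism on its generalised eigenspace in $\rH_c^\bullet$ at level $K(\tpi)$. It is \emph{strongly} so if this holds for both $\rH_c^\bullet$ and $\rH^\bullet$, at every level for $\pi$. A weight is \emph{$H$-regular} if $\lambda_{\sigma,i}>\lambda_{\sigma,i+1}$ for all $\sigma$ and all $i\neq n$. Finally, $\sE_{\Omega,h}(K)=\mathrm{Sp}\,\mathbf T(K)$, where $\mathbf T(K)$ is the image of $\cH\otimes R$ in $\End_R\rH_c^t(S_K,\sD_\Omega)^{\leqslant h}$.

\section{Evaluation maps}\label{s:ev}

\subsection{Automorphic cycles}
Let $C_\infty=H(\R)\cap K_\infty$, and write $\mathfrak c\subset\mathfrak h$ for the Lie algebras of $C_\infty\subset H(\R)$. For a small open compact $C\subset H(\A_f)$, the space
\[
X_C=H(\Q)\backslash H(\A)/CC_\infty^\circ
\]
is a manifold of dimension $t$. A generator $\mathbf e$ of $\bigwedge^t(\mathfrak h/\mathfrak c)$ orients it. If $C\subset K$, the natural map $X_C\to S_K$ is proper \cite[Lem.~2.7]{Ash}.

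Write $\int_X$ for integration over $X_C$, divided by the degree of $X_C$ over one fixed such cycle. This does not change when $C$ shrinks. Given a class $\Phi\in\rH^t_c(S_K,-)$ and a section $s$ of the dual local system over some $X_C$, we obtain a scalar $\int_X\langle\Phi,s\rangle$, which can be computed at any smaller level.

\subsection{Distribution-valued evaluation maps}
Let $K_p=J_p$ and $C=K\cap H(\A_f)$, so that $C_p=H(\Z_p)$. Shrinking $K$ away from $p$, we may assume that it is neat and that $\eta_0(\det k_2)=1$ for $k\in C$. Put $\eta_\Omega=\eta_0\cdot(\sw_\Omega\circ\cyc)$. For a locally analytic function $f$ on $\Galp$ and $g\in H(\A)$, define $s_f(g)\in\cA_\Omega$ by
\begin{equation}\label{eq:sf}
s_f(g)(Y)=\begin{cases}\eta_\Omega(\det g_2)^{-1}\,f\big(\nu(g)\det Y\big)\,\tau(Y)&\text{if }Y\in\GL_n(\cO_p),\\0&\text{otherwise.}\end{cases}
\end{equation}
This is invariant under $H(\Q)$ and $H(\R)^\circ$. For $k\in H(\Z_p)$ we have
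\[
k\cdot\tau(k_1^{-1}Yk_2)=\eta_\Omega(\det k_2)\tau(Y),\qquad\nu(gk)\det(k_1^{-1}Yk_2)=\nu(g)\det Y.
\]
Hence $k_p*s_f(gk)=s_f(g)$ for all $k\in C$. That is, $s_f$ is a global section of $\sA_\Omega$ on $X_C$.

\begin{definition}\label{def:ev}
For $\Phi\in\rH_c^t(S_K,\sD_\Omega)$, put $\Ev(\Phi)(f)=\int_X\langle\Phi,s_f\rangle$.
\end{definition}

By Poincar\'e duality on $X_C$, this is a finite sum $\sum\mu_i(s_f(g_i))$, with $\mu_i\in\cD_\Omega$ and $g_i$ independent of $f$. So it is continuous in $f$, and we have an $R$-linear map
\[
\Ev:\rH_c^t(S_K,\sD_\Omega)\longrightarrow\cD(\Galp,R).
\]
By construction it commutes with specialisation of the weight and with pullback to smaller tame level.

Let $\kappa$ be a character of $\Galp$. Right translation by $\varsigma_\sigma$ multiplies $s_\kappa$ by $\kappa_\sigma(-1)$, and the orientation by $(-1)^{n-1}$. Therefore
\begin{equation}\label{eq:sign}
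\Ev(\Phi)(\kappa)=0\quad\text{if $\Phi$ lies in the $\epsilon$-part and $\epsilon\neq(\kappa\eta)_\infty$.}
\end{equation}

\subsection{Admissibility}
For $m\geqslant1$, call $f$ \emph{$m$-integral} if for every $\gamma\in\Galp$ the function $z\mapsto f(\gamma(1+p^mz))$ on $\cO_p$ is a restricted power series with integral coefficients. A distribution is \emph{admissible of growth $h$} if its values on $m$-integral functions are $O(p^{mh})$.

\begin{proposition}\label{prop:growth}
Let $\lambda$ be algebraic and dominant. If $\Phi\in\rH_c^t(S_K,\sD_\lambda)$ and $U_p^\circ\Phi=\alpha\Phi$ with $\alpha\neq0$, then $\Ev(\Phi)$ is admissible of growth $v_p(\alpha)$.
\end{proposition}
\begin{proof}
Fix an integral model of $\tau$. Let $\cA_m^\circ\subset\cA_\lambda$ consist of the $P$ for which every $Y\mapsto P(a+p^mY)$ is an integral restricted power series, and let $\cD_m^\circ$ be its $\cO_E$-dual. These are stable under $J_p$, which acts by integral fractional linear transformations. After scaling $\Phi$, its image in $\rH_c^t(S_K,\sD_1^\circ[1/p])$ comes from $\rH_c^t(S_K,\sD_1^\circ)$.

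Let $\beta_\pri=(m-1)e_\pri$. By \eqref{eq:act}, $t_p^{-\beta}$ maps $\cA_m^\circ$ to $\cA_1^\circ$. So $(U_p^\circ)^{m-1}$ maps cohomology with coefficients in $\sD_1^\circ$ to cohomology with coefficients in $\sD_m^\circ$. Thus the image of $\alpha^{m-1}\Phi$ in $\rH_c^t(S_K,\sD_m^\circ[1/p])$ is integral. If $f$ is $m$-integral, then $s_f$ takes values in $\cA_m^\circ$. The cycle $X_C$ does not depend on $m$, so $\alpha^{m-1}\Ev(\Phi)(f)$ is bounded independently of $m$ and $f$.
\end{proof}

\section{Classical evaluations and local zeta integrals}

\subsection{Evaluation maps as period integrals}
Let $\chi$ be a finite order character of $\Galp$. Choose $\beta$, with all $\beta_\pri\geqslant1$, such that $\chi$ is trivial on $1+p^\beta\cO_p$. For a vector $\varphi$ with $U_\pri\varphi=\alpha_\pri\varphi$ and $\alpha_\pri\neq0$, put
\[
\varphi^\chi=\prod_{\pri|p}\alpha_\pri^{-\beta_\pri}\sum_{a\in\GL_n(\cO_p/p^\beta)}\chi_p(\det a)\,u(a)t_p^\beta\,\varphi.
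\]
We use the same notation at a single prime $\pri$.

\begin{proposition}\label{prop:period}
After scaling $\mathbf e$ once and for all, the following holds. Let $\Phi\in\rH_c^t(S_K,\sD_\lambda)$ be an eigenclass for the $U_\pri^\circ$ with non-zero eigenvalues. Suppose that $r_\lambda\Phi$ is the class of $\Xi\otimes\varphi_f$, where $\pi'$ is a RACAR, $\varphi_f\in\pi'_f$, and $\Xi$ is a $(\mathfrak g,K_\infty^\circ)$-cocycle with values in $\pi'_\infty\otimes V_\lambda^\vee$. Then for $j\in\Crit(\lambda)$,
\[
\Ev(\Phi)(\chi\cyc^j)=\Psi\big(j+\tfrac12,\ \langle\Xi(\mathbf e),P_j\rangle\otimes\varphi_f^\chi,\ \chi\big).
\]
\end{proposition}
\begin{proof}
Take $\Omega=\{\lambda\}$. Put $f=\chi\cyc^j$ and $\kappa(g)=\eta_\Omega(\det g_2)^{-1}f(\nu(g))$. After pullback to a smaller level,
\[
\Phi=\prod_\pri(\alpha_\pri^\circ)^{-\beta_\pri}\sum_{a\in\mathrm M_n(\cO_p/p^\beta)}u(a)t_p^\beta*\Phi.
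\]
By \eqref{eq:act}, the term indexed by $a$ is represented by a cochain whose values are supported on $a+p^\beta\mathrm M_n(\cO_p)$. On this set $s_f(g)$ is zero if $a$ is not invertible. Otherwise it equals $\chi_p(\det a)\kappa(g)P_j$, by Lemma~\ref{lem:branch}. At small level $\kappa P_j$ is a section of $\sV_\lambda$, and we obtain
\[
\Ev(\Phi)(f)=\int_X\big\langle(r_\lambda\Phi)^\chi,\kappa P_j\big\rangle.
\]
The class $(r_\lambda\Phi)^\chi$ is represented by the rapidly decreasing form $g\mapsto g_p^{-1}g_\infty\cdot(\Xi\otimes\varphi_f^\chi)(g)$. Move $g_p^{-1}g_\infty$ across the pairing onto the eigenvector $P_j$. As $\cyc(y)\N(y_\infty)/\N(y_p)=|y|$, this replaces $\kappa(g)$ by $\chi(\nu(g))|\nu(g)|^j\eta_\lambda(\det g_2)^{-1}$. We get the integrand of $\Psi$, and we scale $\mathbf e$ so that the measures agree.
\end{proof}

\begin{remark}
The group $H(\Z_p)$ permutes the invertible $a$ transitively, and the term $a=1$ is an integral over the twisted cycle of level $p^\beta$ in \cite{BDW}. This is how the two constructions are related.
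\end{remark}

\subsection{Local zeta integrals at $p$}
Fix $\pri|p$ and drop it from the notation where possible. Suppose $\pi_\pri$ has a Shalika model with $\eta_\pri$ unramified. Let $W\in\pi_\pri^J$ be an eigenvector for a simple non-zero eigenvalue $\alpha$ of $U$.

We recall a theorem of Jacquet and Casselman \cite[\S\S3.3, 4.1]{Cas}. The projection from $\pi_\pri^J$ to the $H(\cO)$-invariants of the unnormalised Jacquet module for $Q$ is surjective, it carries $U$ to $q^{n^2}t_\pri$, and a power of $U$ kills its kernel. Hence the image $\overline W$ of $W$ spans an eigenspace of $t_\pri$ in these invariants. The spherical Hecke algebra of $\GL_n\times1$ commutes with $t_\pri$, so it acts on $\overline W$ by a character. Write this as the character of $|\det|^{n/2}\otimes\mathrm{Ind}(\theta_{n+1},\dots,\theta_{2n})$, with the $\theta_i$ unramified. Then
\begin{equation}\label{eq:alpha}
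\alpha=q^{n^2/2}\,\theta_{n+1}(\varpi)\cdots\theta_{2n}(\varpi).
\end{equation}
If $\pi_\pri$ is spherical, the geometric lemma shows that these are $n$ of its Satake parameters. As $\alpha$ is simple, \eqref{eq:alpha} determines which ones, so they are the parameters used in \cite{BDW}. If $\chi_\pri$ has conductor exponent $c$, put
\begin{equation}\label{eq:ep}
e_\pri(\tpi,\chi,j)=\begin{cases}\big(q^{nj+(n^2-n)/2}\,\alpha^{-1}\big)^{c}&\text{if }c>0,\\[1ex]\displaystyle\prod_{i=n+1}^{2n}\frac{1-(\theta_i\chi_\pri)(\varpi)^{-1}q^{j-1/2}}{1-(\theta_i\chi_\pri)(\varpi)\,q^{-j-1/2}}&\text{if }c=0.\end{cases}
\end{equation}
At a pole of this factor, the product in Theorem~\ref{A} is read by continuation in $j$.

\begin{proposition}\label{prop:p}
As meromorphic functions of $j\in\C$,
\[
\zeta_\pri(j+\tfrac12,W^\chi,\chi_\pri)=W(t_\pri^{-\delta})\,\cG(\chi_\pri)^n\,q^{n\delta j}\,e_\pri(\tpi,\chi,j).
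\]
\end{proposition}
\begin{proof}
The function $w(x)=W(\diag(x,1))$ is bi-invariant under $\GL_n(\cO)$. By \eqref{eq:kir} it is supported in $\varpi^{-\delta}\mathrm M_n(\cO)$. On this set, $UW=\alpha W$ says that $w(\varpi x)=q^{-n^2}\alpha\,w(x)$. Let $\tilde w$ be the unique function on $\GL_n(F_\pri)$ that satisfies this relation everywhere and agrees with $w$ on $\varpi^{-\delta}\mathrm M_n(\cO)$.

By \eqref{eq:kir} again, any vector $u(Y)W'-W'$ vanishes at $\diag(x,1)$ for $x$ near the zero matrix. So the Hecke relations satisfied by $\overline W$ hold for $w$ near zero, and by homogeneity they hold for $\tilde w$ everywhere. Thus $\tilde w=\tilde w(1)|\det|^{n/2}\omega$, where $\omega$ is the zonal spherical function of $\mathrm{Ind}(\theta_{n+1},\dots,\theta_{2n})$. Also $\tilde w(1)=(q^{-n^2}\alpha)^\delta W(t_\pri^{-\delta})$.

Let $\phi$ be $\chi_\pri\circ\det$ on $\GL_n(\cO)$, extended by zero to $\mathrm M_n(F_\pri)$. Let $\hat\phi$ be its Fourier transform for $\psi(\tr xY)$ and the self-dual measure, which gives $\mathrm M_n(\cO)$ volume $q^{-\delta n^2/2}$. Then
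\[
W^\chi(\diag(x,1))=\alpha^{-\beta}w(\varpi^\beta x)\sum_a\chi_\pri(\det a)\psi(\tr xa)=q^{\delta n^2/2}\,\tilde w(x)\hat\phi(x).
\]
By \eqref{eq:alpha}, it follows that
\[
\zeta_\pri(s,W^\chi,\chi_\pri)=W(t_\pri^{-\delta})\prod_i\theta_i(\varpi)^\delta\int\hat\phi(x)\,\omega(x)\chi_\pri(\det x)\,|\det x|^{s+(n-1)/2}\,dx.
\]
We apply the Godement--Jacquet functional equation and the multiplicativity of $\gamma$-factors \cite[\S3]{GJ}. They say that the last integral is $\prod_i\gamma(1-s,(\theta_i\chi_\pri)^{-1},\psi)$ times
\[
\int\phi(x)\,\omega(x^{-1})\chi_\pri(\det x)^{-1}|\det x|^{1-s+(n-1)/2}\,dx=1.
\]
By Tate's formulas, $\theta_i(\varpi)^\delta\gamma(\frac12-j,(\theta_i\chi_\pri)^{-1},\psi)$ is $\cG(\chi_\pri)q^{\delta j}$ times $(q^{j-1/2}/\theta_i(\varpi))^c$ if $c>0$, and $\cG(\chi_\pri)q^{\delta j}$ times the $i$th factor in \eqref{eq:ep} if $c=0$. Multiply over $i$ and use \eqref{eq:alpha}.
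\end{proof}

\subsection{Local zeta integrals at infinity}
Let $\pi$ be a RASCAR of weight $\lambda$. Fix $\epsilon$, and a cocycle $\Xi=\Xi^\epsilon$ generating the $\epsilon$-line in (H1). With $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$, put
\begin{equation}\label{eq:einf}
e_\infty(\pi,\chi,j)=i^{-jnd}L(\pi_\infty\otimes\chi_\infty,j+\tfrac12)=i^{-jnd}\prod_{\sigma\in\Sigma}\prod_{r=1}^n\Gamma_\C(\lambda_{\sigma,r}+j+n+1-r).
\end{equation}
For $j\in\Crit(\lambda)$, let $\chi_\infty$ be the sign character with $(\chi\cyc^j\eta)_\infty=\epsilon$, and put $Z_j=\zeta_\infty(j+\frac12,-,\chi_\infty)$. This is finite by (FJ2). Its integrand is $W(\diag(x,1))\N(\det x)^j$ times a sign character that depends only on $\epsilon$. View $Z_j\otimes P_j$ as a linear form on $\Pi=\pi_\infty\otimes V_\lambda^\vee$, and set
\[
I_j=(Z_j\otimes P_j)(\Xi(\mathbf e)).
\]
Sun's non-vanishing theorem \cite[Thm.~5.5]{Sun}, in the form used in \cite[\S4]{DJR}, says that the functional $\Xi\mapsto I_j$ on degree $t$ cohomology is non-zero. It kills the other sign lines, by the computation that gave \eqref{eq:sign}. So $I_j\neq0$.

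Let $\mathfrak n$ be the Lie algebra of the unipotent radical of $Q(\R)$. It is abelian and normalised by $\mathfrak h$.

\begin{lemma}\label{lem:parts}
Every $\mathfrak h$-invariant linear form $B$ on $\Hom(\mathfrak n,\Pi)$ kills the map $X\mapsto X\cdot\Xi(\mathbf e)$.
\end{lemma}
\begin{proof}
Define an $(\mathfrak h,\mathfrak c)$-cochain $\Xi'$ with values in $\Hom(\mathfrak n,\Pi)$ by
\[
\Xi'(A_1,\dots,A_{t-1})(X)=\Xi(X,A_1,\dots,A_{t-1}).
\]
The formula for the differential gives
\[
0=d\Xi(X,A_1,\dots,A_t)=X\cdot\Xi(A_1,\dots,A_t)-d\Xi'(A_1,\dots,A_t)(X).
\]
So the number in question is $B(d\Xi'(\mathbf e))=d(B\circ\Xi')(\mathbf e)$. But $\mathfrak h=\mathfrak c\oplus\mathfrak s$ with $[\mathfrak s,\mathfrak s]\subset\mathfrak c$, so $d$ vanishes on $(\mathfrak h,\mathfrak c)$-cochains with trivial coefficients.
\end{proof}

\begin{proposition}\label{prop:inf}
One can scale $\Xi^\epsilon$ so that $I_j=e_\infty(\pi,\chi,j)$ for all $j\in\Crit(\lambda)$.
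\end{proposition}
\begin{proof}
Suppose $j$ and $j+1$ are critical, and put $b_j=\prod_\sigma\prod_{r=1}^n(\lambda_{\sigma,r}+j+n+1-r)$. By \eqref{eq:einf} and the non-vanishing of $I_j$, it is enough to show that
\begin{equation}\label{eq:rec}
(2\pi i)^{nd}I_{j+1}=b_jI_j.
\end{equation}
Let $(X_a)$ be the basis of matrix units of $\mathfrak n=\bigoplus_\sigma\mathrm M_n(\R)$. Let $D\in\mathrm{Sym}(\mathfrak n)$ be the product over $\sigma$ of the determinants of these units. The group $H(\R)$ acts on $D$ by $\N\nu$.

By \eqref{eq:kir}, $D$ multiplies $W(\diag(x,1))$ by $(-2\pi i)^{nd}\N(\det x)$. On $V_\lambda$, the element $X_a$ acts by $-\partial/\partial Y_a$. The Capelli identity \cite{HU} says that $\det(Y)\det(\partial/\partial Y)$ multiplies the matrix coefficients of the representation of $\GL_n$ of highest weight $\mu$ by $\prod_r(\mu_r+n-r)$. With Lemma~\ref{lem:branch}, these facts give
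\begin{equation}\label{eq:D}
Z_j\circ D=(-2\pi i)^{nd}Z_{j+1},\qquad DP_{j+1}=(-1)^{nd}b_jP_j.
\end{equation}

On $\Pi$ consider the commuting operators $X'_a=X_a\otimes1$ and $X''_a=-1\otimes X_a$. The element $X_a$ acts on $\Pi$ by $X_a'-X_a''$, and
\[
D(X')-D(X'')=\sum_aD_a\,(X'_a-X''_a),\qquad D_a=\int_0^1\frac{\partial D}{\partial X_a}\big(sX'+(1-s)X''\big)\,ds.
\]
The tensor $\sum_aD_a\otimes X_a$ is built from $D$ independently of the basis, so $H(\R)$ acts on it by $\N\nu$. The linear form $\ell=Z_j\otimes P_{j+1}$ satisfies $\ell\circ g=\N\nu(g)\,\ell$ for $g\in H(\R)^\circ$. Hence $B(\phi)=\ell\big(\sum_aD_a\phi(X_a)\big)$ is an $\mathfrak h$-invariant form on $\Hom(\mathfrak n,\Pi)$. Lemma~\ref{lem:parts} gives
\[
\ell\big(D(X')\,\Xi(\mathbf e)\big)=\ell\big(D(X'')\,\Xi(\mathbf e)\big).
\]
By \eqref{eq:D}, the left side is $(-2\pi i)^{nd}I_{j+1}$ and the right side is $(-1)^{nd}b_jI_j$. This is \eqref{eq:rec}.
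\end{proof}

\section{Finite slope $p$-adic $L$-functions}

Let $\tpi$ be as in Theorem~\ref{A}, and scale each $\Xi^\epsilon$ as in Proposition~\ref{prop:inf}. Let $W_f$ be the tensor product of the $W_\pri$ and the test vectors away from $p$. As in \cite[\S\S3.9, 4.2]{GR}, we choose the test vectors and periods $\Omega_\pi^\epsilon\in\C^\times$ so that the class of $\Xi^\epsilon\otimes W_f/\Omega_\pi^\epsilon$ is rational over the number field generated by the Hecke eigenvalues of $\tpi$, the values of $\eta_0$ and the conjugates of $F$. By non-$Q$-criticality, this class lifts uniquely to an eigenclass $\Phi_{\tpi}^\epsilon\in\rH_c^t(S_{K(\tpi)},\sD_\lambda)^\epsilon$.

\begin{definition}
Put $\cL_p(\tpi)=\sum_\epsilon\Ev(\Phi_{\tpi}^\epsilon)$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{A}]
The growth bound is Proposition~\ref{prop:growth}. By \eqref{eq:sign}, only $\epsilon=(\chi\cyc^j\eta)_\infty$ contributes to the value at $\chi\cyc^j$. By Proposition~\ref{prop:period} and (FJ1), this value is $(\Omega_\pi^\epsilon)^{-1}$ times the value at $s=j+\frac12$ of the continuation of
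\[
\zeta_\infty\big(s,\langle\Xi^\epsilon(\mathbf e),P_j\rangle,\chi_\infty\big)\prod_{\pri|p}\zeta_\pri(s,W_\pri^\chi,\chi_\pri)\prod_{v\nmid p\infty}\zeta_v(s,W_v,\chi_v).
\]
The three parts are given by Proposition~\ref{prop:inf}, Proposition~\ref{prop:p} and (FJ2). Their product is the stated formula.

For uniqueness we use the theorem of Amice--V\'elu and Vishik \cite{AV,Vis}: a distribution of growth $h$ on $\Z_p^\times$ is determined by its values on locally constant multiples of $z^j$, for more than $h$ consecutive integers $j$. Apply it to the push-forward of $\cL_p(\tpi)$ along $\cyc$. Under Leopoldt's conjecture, $\cyc$ identifies an open subgroup of $\Galp$ with one of $\Z_p^\times$, and we apply it on each coset.
\end{proof}

\begin{corollary}\label{cor:nv}
Condition \textup{(NV)} holds if $L(\pi\otimes\chi,j+\frac12)\neq0$ for some $j\in\Crit(\lambda)$ and some finite order character $\chi$ of $\Galp$ ramified at every $\pri|p$. In particular it holds if $\lambda$ is regular.
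\end{corollary}
\begin{proof}
For such $\chi$, the other factors in Theorem~\ref{A} are non-zero. If $\lambda$ is regular, the largest critical $j$ satisfies $j+\frac12+\frac\sw2\geqslant1$. As $\pi\otimes|\cdot|^{-\sw/2}$ is unitary, the $L$-value at this $j$ is non-zero for every $\chi$ by \cite{JS}.
\end{proof}

With (O2), this shows that regular weight and non-$Q$-critical slope imply (a) and (b) of Theorem~\ref{B}.

\section{Shalika families}

\subsection{A freeness criterion}

\begin{lemma}\label{lem:free}
Let $\Lambda$ be a local ring with residue field $E$, and let $M$ be a finite $\Lambda$-module. Let $\cR\subset\End_\Lambda M$ be a $\Lambda$-subalgebra that acts absolutely irreducibly on $\overline M=M\otimes_\Lambda E$. If there is a surjective linear form $\ell:M\to\Lambda$, then $M$ is free and $\cR=\End_\Lambda M$.
\end{lemma}
\begin{proof}
The common kernel on $\overline M$ of the forms $\ell\circ T$, for $T\in\cR$, is a proper $\cR$-submodule, so it is zero. Hence there are $T_1,\dots,T_r\in\cR$ such that $(\ell\circ T_i)_i:M\to\Lambda^r$ reduces to an isomorphism. By Nakayama's lemma this map is surjective, and so it splits. Its kernel is then finite with zero reduction, so it vanishes. Finally, $\cR$ surjects onto $\End_E\overline M$ by Burnside's theorem, and so $\cR=\End_\Lambda M$ by Nakayama's lemma.
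\end{proof}

\subsection{The cohomology near $\tpi$}
Assume (a) and (b) of Theorem~\ref{B}. Choose a level $K'\subset K\cap K(\tpi)$ for $\pi$ such that $K'_S$ is a principal congruence subgroup on which $\eta_0\circ\det$ is trivial. Abbreviate $\rH^i_?(S_{K'},\sD_\Omega)^{\leqslant h}$ to $\rH_?^i(\Omega)$, and similarly at a single weight.

Let $\Ocl$ be the set of regular dominant algebraic $\lambda\in\Omega$ with $\lambda_{\sigma,n}-\lambda_{\sigma,n+1}\geqslant h$ for all $\sigma$. We obtain such weights by adding $m_\sigma$ to the first $n$ entries of $\lambda_{\pi,\sigma}$ and $m-m_\sigma$ to the last $n$, for sufficiently divisible integers with $m_\sigma\gg|m|$. This uses $H$-regularity. So $\Ocl$ is very Zariski-dense in $\Omega$, and it remains so if we require a given integer to lie in $\Crit(\lambda)$.

The next lemma is a standard use of (O1); compare \cite[\S5]{BW}.

\begin{lemma}\label{lem:local}
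After shrinking $\Omega$, there is $e\in\cH\otimes R$, acting as an idempotent on $\rH^t_c(\Omega)$, such that the fibres of $M=e\rH_c^t(\Omega)$ are as follows.
\begin{itemize}
\item[(i)] $M_{\lambda_\pi}$ is the generalised eigenspace of $\tpi$ in $\rH_c^t(\lambda_\pi)$. In particular $M_{\lambda_\pi}^\epsilon\otimes\C\cong\pi_S^{K'_S}$ for every $\epsilon$.
\item[(ii)] For $\lambda\in\Ocl$, the map $r_\lambda$ identifies $M_\lambda$ with $\rH^t_{\mathrm{cusp}}(S_{K'},\sV_\lambda^\vee)^{\leqslant h}[1/e]$.
\end{itemize}
\end{lemma}
\begin{proof}
The image of $\cH\otimes R$ in the endomorphisms of $\bigoplus_{i,?}\rH^i_?(\Omega)$ is a finite $R$-algebra. By (b), (H1) and (O1), $\tpi$ defines a point of it above $\lambda_\pi$. Rigid local rings are henselian. So after shrinking $\Omega$, an idempotent separates this point from the others above $\lambda_\pi$. Let $e$ be a lift of that idempotent. Inverting $e$ in (O1) gives
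\begin{equation}\label{eq:ss}
\mathrm{Tor}_a^R\big(e\rH_?^b(\Omega),E_\lambda\big)\Longrightarrow\rH_?^{b-a}(\lambda)[1/e].
\end{equation}
At $\lambda_\pi$ the abutment is the generalised eigenspace of $\tpi$. By (b) and (H1), this is zero for $\rH_c^i$ with $i>t$. It is also zero for all boundary cohomology, as $\rH_c^\bullet\to\rH^\bullet$ is an isomorphism on it.

If $b$ is the highest degree in which $e\rH_?^b(\Omega)$ has non-zero fibre at $\lambda_\pi$, that fibre survives in \eqref{eq:ss}. So after shrinking $\Omega$, we have $e\rH_c^i(\Omega)=0$ for $i>t$, and $e$ kills the boundary cohomology. For any $\lambda\in\Omega$, \eqref{eq:ss} and the boundary exact sequence now give
\[
M_\lambda=\rH_c^t(\lambda)[1/e]=\rH^t(\lambda)[1/e].
\]
Part (i) follows from (b), (H1) and the simplicity of the $\alpha_\pri$. Part (ii) follows from (O2) and (H2).
\end{proof}

\subsection{Proof of Theorem~\ref{B}: \'etaleness}\label{s:etale}

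By (a), there are $\epsilon_0$ and $f$ with $\Ev(\Phi_{\tpi}^{\epsilon_0})(f)\neq0$. Consider the linear form
\[
\ell:M^{\epsilon_0}\longrightarrow R,\qquad\ell(\Phi)=\Ev(\Phi)(f).
\]
It is non-zero on the fibre at $\lambda_\pi$, because that fibre contains $\Phi_{\tpi}^{\epsilon_0}$. Let $\cR\subset\End_RM^{\epsilon_0}$ be the $R$-algebra generated by the operators $[K'gK']$ with $g\in\prod_{v\in S}\GL_{2n}(F_v)$. Since $\pi_S$ is irreducible, $\cR$ acts absolutely irreducibly on this fibre, by Lemma~\ref{lem:local}(i).

Apply Lemma~\ref{lem:free} at $\lambda_\pi$ and shrink $\Omega$. Then $\ell$ is surjective, $M^{\epsilon_0}$ is free of rank $r=\dim\pi_S^{K'_S}$, and $\cR=\End_RM^{\epsilon_0}$. As $\cH$ commutes with $\cR$, it acts on $M^{\epsilon_0}$ through a character
\[
\xi:\cH\longrightarrow R.
\]

Now let $\epsilon$ be any sign. By Lemma~\ref{lem:local}(i), after shrinking there is a surjection $R^r\to M^\epsilon$. For $\lambda\in\Ocl$, Lemma~\ref{lem:local}(ii) and (H1) show that $M_\lambda^\epsilon$ and $M_\lambda^{\epsilon_0}$ are isomorphic $\cH$-modules over $\C$. In particular $\dim M_\lambda^\epsilon=r$. So any element of the kernel vanishes on the dense set $\Ocl$, and $M^\epsilon$ is free. For $T\in\cH$, the matrix of $T-\xi(T)$ on $M^\epsilon$ also vanishes on $\Ocl$. Thus $M$ is free and $\cH$ acts on all of it by $\xi$.

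Finally, averaging over $K$ exhibits $e\rH_c^t(S_K,\sD_\Omega)^{\leqslant h}$ as a direct summand of $M$. It is projective, and it is non-zero since $\pi_S^{K_S}\neq0$. As $\cH$ acts on it by scalars, $e\mathbf T(K)=R$. Hence $\sC=\mathrm{Sp}(e\mathbf T(K))$ is the connected component through $\tpi$, and it maps isomorphically onto $\Omega$. \qed

\subsection{Proof of Theorem~\ref{B}: density of Shalika points}\label{s:dense}

Let $\lambda\in\Ocl$. By Lemma~\ref{lem:local}(ii) and strong multiplicity one, the point of $\sC$ above $\lambda$ is a refinement $\tpi_\lambda$ of a unique RACAR $\pi_\lambda$. It has non-$Q$-critical slope. The space $M_\lambda^\epsilon\otimes\C$ is the tensor product of $\pi_{\lambda,S}^{K'_S}$ and the generalised $U_\pri$-eigenspaces in the $\pi_{\lambda,\pri}^{J_\pri}$. For $\epsilon=\epsilon_0$, the algebra $\cR$ acts irreducibly on it, and acts through the first factor. So those generalised eigenspaces are lines, and
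\begin{equation}\label{eq:fibre}
M_\lambda^\epsilon\otimes\C\cong\pi_{\lambda,S}^{K'_S}\quad\text{for every }\epsilon.
\end{equation}

Suppose (NV) holds. We may then take $f=\chi\cyc^j$ in \S\ref{s:etale}. Choose $\Phi\in M^{\epsilon_0}$ with $\ell(\Phi)=1$. Let $\lambda$ lie in the very Zariski-dense subset of $\Ocl$ on which $j$ is critical. The specialisation of $\Phi$ at $\lambda$ is an eigenclass, and Proposition~\ref{prop:period} shows that the corresponding integral $\Psi$ on $\pi_\lambda$ equals $1$. By (FJ1), $\pi_\lambda$ has an $(\eta_\lambda,\psi)$-Shalika model. This proves Theorem~\ref{B} under (NV), and in particular it proves $(\dagger)$. \qed

\medskip
For these $\lambda$, the refinement $\tpi_\lambda$ is also Shalika. Indeed, if its eigenvector at some $\pri$ vanished at $t_\pri^{-\delta_\pri}$, the same integral would be zero by Proposition~\ref{prop:p}.

\subsection{The remaining case}\label{s:rest}

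If Leopoldt's conjecture fails and $\lambda_\pi$ is not regular, (a) might hold without (NV). We treat this case by showing that, for small $\Omega$, every $\pi_\lambda$ with $\lambda\in\Ocl$ has an $(\eta_\lambda,\psi)$-Shalika model. Nothing else depends on this subsection.

Let $v\notin S$ with $v\nmid p\infty$. On $\Ocl$, the values of $\xi([\varpi_vK'_v])\,\eta_\Omega(\varpi_v)^{-n}$ are values of characters of one finite ray class group. So this function is constant, and it is $1$ at $\lambda_\pi$. Hence $\pi_\lambda$ has central character $\eta_\lambda^n$.

Let $w_0=\left(\begin{smallmatrix}0&1_n\\1_n&0\end{smallmatrix}\right)$. The automorphism $g\mapsto w_0\,{}^tg^{-1}w_0$ preserves $K'$, sends $t_\pri$ to $\varpi_\pri^{-1}t_\pri$, and carries $\pi_\lambda$ to $\pi_\lambda^\vee$. So $\pi_\lambda^\vee\otimes\eta_\lambda$ has weight $\lambda$, has $K'$-invariants, and has a refinement with the same $U_\pri$-eigenvalues as $\tpi_\lambda$. Its eigensystem is the specialisation of the character $\xi':\cH\to R$ given by
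\[
\xi'(U_\pri^\circ)=\xi(U_\pri^\circ),\qquad\xi'([K'_vgK'_v])=\eta_\Omega(\det g)\,\xi([K'_vg^{-1}K'_v]).
\]
Since $\pi^\vee\otimes\eta\cong\pi$, the characters $\xi$ and $\xi'$ agree at $\lambda_\pi$. After shrinking $\Omega$, the element $\xi'(e)$ is therefore a unit. By Lemma~\ref{lem:local}(ii), $\pi_\lambda^\vee\otimes\eta_\lambda$ contributes to $M_\lambda$, so it is isomorphic to $\pi_\lambda$.

We now quote the following consequence of transfer and descent for spin groups \cite{AS,HS}; see the appendix to \cite{GR}. Let $\pi'\cong\pi'^\vee\otimes\eta'$ be cuspidal. The parameter of each $\pi'_\sigma$ preserves a non-degenerate form with similitude character $\eta'_\sigma$, which is alternating if $\pi'$ has an $(\eta',\psi)$-Shalika model and symmetric if it does not.

For a RACAR of weight $\lambda$, this parameter is a sum of $n$ distinct irreducible two-dimensional representations. Each has determinant $\mathrm{sgn}^{\sw_\lambda}|\cdot|^{\sw_\lambda}$ and is invariant under twisting by $\mathrm{sgn}$. A form with similitude character $\eta_{\lambda,\sigma}$ thus pairs each summand with itself, and it is alternating exactly when $\eta_{0,\sigma}=\mathrm{sgn}^{\sw_\lambda}$. This equality holds at $\lambda_\pi$. It persists on $\Ocl$, because $\sw_\Omega(-1)$ is constant. So $\pi_\lambda$ has a Shalika model, and the proof of Theorem~\ref{B} is complete. \qed

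\section{$p$-adic $L$-functions over the eigenvariety}\label{s:fam}

\subsection{Shalika new vectors}
We recall the definitions of \cite[\S8]{BDW}. For $c\geqslant1$, let $J_v(c)\subset\GL_{2n}(\cO_v)$ be the subgroup of matrices that lie in $Q$ modulo $\varpi_v^c$. Let $\pi_v[c]$ be the space of vectors on which each $k\in J_v(c)$ acts by $\eta_0(\det k_2)$, where $k_2$ is the lower right block. Let $\pi_v[0]$ be the space of spherical vectors. The \emph{Shalika conductor} is the least $c$ with $\pi_v[c]\neq0$. If that space is a line, its generators are \emph{Shalika new vectors}.

The \emph{test vector hypothesis for $c$} says that in any representation with a Shalika new vector of conductor $c$, some multiple of that vector is a test vector. In Theorem~\ref{C}, these multiples are the test vectors used at $S$. If $\pi$ has tame level $1$, there is nothing to assume.

\subsection{Proof of Theorem~\ref{C}}
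Let $\sC_{\mathrm{nc}}$ consist of $\tpi$ and the Shalika refinements $\tpi_\lambda$ found in \S\ref{s:dense}. The finite group $\prod_{v\in S}\GL_{2n}(\cO_v)/K'_v$ acts on the free module $M^\epsilon$. As $\Omega$ is connected, all fibres of $M^\epsilon$ are isomorphic representations of this group. By \eqref{eq:fibre},
\[
\prod_{v\in S}\dim\pi_{\lambda,v}[c'_v]=\prod_{v\in S}\dim\pi_v[c'_v]\qquad\text{whenever }0\leqslant c'_v\leqslant c_v\text{ for all }v.
\]
Taking $c'=c$ shows that each $\pi_{\lambda,v}[c_v]$ is a line. Lowering one $c'_v$ shows that $c_v$ is the Shalika conductor of $\pi_{\lambda,v}$.

Let $N^\epsilon\subset M^\epsilon$ be the direct summand on which $\prod_{v\in S}J_v(c_v)$ acts by $\eta_0(\det k_2)$. It has rank one. After shrinking $\Omega$, it has a generator $\Phi_\sC^\epsilon$ that lifts $\Phi_{\tpi}^\epsilon$, and this is an eigenclass for $\cH$. For $y\in\sC_{\mathrm{nc}}$, the test vector hypothesis puts $\Phi_{\tpi_y}^\epsilon$ in the fibre of $N^\epsilon$. So $\Phi_\sC^\epsilon$ specialises to $c_y^\epsilon\Phi_{\tpi_y}^\epsilon$ for some $c_y^\epsilon\neq0$. Both classes are defined over $E$, so $c_y^\epsilon\in E^\times$. Put
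\[
\cL_p^\sC=\sum_\epsilon\Ev(\Phi_\sC^\epsilon).
\]
Since $\Ev$ commutes with specialisation, the theorem follows from \eqref{eq:sign}. \qed

\begin{remark}
In \cite[Thm.~B$'$]{BDW}, the diamond operators $\diag(1,\dots,1,a)$, for $a\in\cO_v^\times$ and $v\in S$, are added to $\cH$. They act through a finite abelian group, and the component through $\tpi$ corresponds to the summand $\bigoplus_\epsilon N^\epsilon$. All the operators act on it by scalars in $R$, so this component is again $\sC\cong\Omega$.
\end{remark}

\end{document}
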